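\documentclass[11pt]{article}
\usepackage{a4, amsfonts, amsmath, amssymb, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RP}{\mathbb{R}P^2}

\title{Closed geodesics on the projective plane:\\ an elementary proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pries that a smooth Riemannian metric on $\RP$ has constant curvature if and only if all of its geodesics are closed. We rotate a shortest noncontractible loop about one of its points until it becomes its own reverse, and count how far the tangents turn. The proof does not need Wadsley's theorem, Lusternik--Schnirelmann theory, Seifert fibrations or Pu's inequality. It also shows that the hypothesis is needed only for the geodesics which meet one shortest noncontractible loop.
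\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Pries showed in [P] that a metric on $\RP$ whose geodesics are all closed has constant curvature. Before that, Green [Gr] had settled the case of simple closed geodesics of equal length, and Gromoll and Grove [GG] had shown that on $S^2$ the geodesics are simple and of equal length as soon as they are all closed. The proof in [P] uses Wadsley's theorem on common periods [W], the existence of three simple closed geodesics, Montgomery's theorem [M], the classification of periodic homeomorphisms of $S^2$, and Green's theorem.

The closest later work is that of Lange [L1], who does without the three simple closed geodesics. He obtains a circle action from [W] or [E], determines it by the theory of Seifert fibrations, and, following a suggestion of Abbondandolo, concludes with the equality case of Pu's inequality [Pu]. His recent generalization [L2] also relies on Seifert fibrations in dimension two. Lin and Schmidt [LS] extended the theorem to $\mathbb{R}P^n$ for $n\neq 3$.

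Our proof uses none of these results, and it never studies the space of all geodesics. We fix a shortest noncontractible loop $\gamma$, scaled to have length $\pi$, and follow only the geodesics through one point of $\gamma$. A connectedness argument on an interval gives them a common period $T$, during which they cross $\gamma$ a fixed number $n$ of times. Computing one turning angle at both ends of the interval gives $T=2\pi n-T$. The minimality of $\gamma$ then forces $n=1$. So every geodesic is a shortest noncontractible loop, and one integration finishes the proof.

Several ingredients are borrowed, and we include their proofs. Lemma \ref{sier} is due to Sierpi\'nski [S], Lemma \ref{iter} is an observation of Shub and Sullivan [SS], and the final integration is Green's argument. The return map goes back to Birkhoff and is also the main tool of [P]. Rotating a geodesic into its reverse is a classical device (see [Bs] and [L2]), and Lemma \ref{turn} is related to the zero flux lift of the return map in [ABHS]. Our contribution is the short route to a common period in Lemma \ref{period}, and the way Lemma \ref{turn} and Proposition \ref{pencil} identify that period.

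Throughout, metrics are $C^\infty$ and geodesics have unit speed. We write $SM$ for the unit tangent bundle, $\Phi$ for the geodesic flow, $\gamma_v$ for the geodesic with initial vector $v$, and $K$ for the curvature. The flow preserves the Liouville form $\lambda$, and therefore also $d\lambda$ and the volume of $SM$. Background can be found in [Bs].

\section{Preliminaries}

Let $M=\RP$. We scale the metric so that the least length of a noncontractible loop is $\pi$.

\begin{defin}
A systole is a noncontractible loop of length $\pi$. We call $(M,g)$ a P-manifold if each of its geodesics is closed.
\end{defin}

The following facts are standard. Here $D\subset\mathbb{C}$ is the closed unit disc.

\begin{lem}\label{sys}
Systoles exist, and every systole $\gamma$ is a one-sided simple closed geodesic with the following properties.
\begin{enumerate}[i)]
\item There is an immersion $q:D\to M$ with $q(e^{it})=\gamma(t)$ which maps the open disc bijectively onto $M-\gamma$. In particular, every noncontractible loop meets $\gamma$.
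\item $\int_0^\pi \big(f'^2-K(\gamma(t))f^2\big)\,dt\ge 0$ for all smooth $f$ with $f(0)=f(\pi)=0$.
\item Distinct zeros of a nonzero solution of $y''+K(\gamma(t))y=0$ are at least $\pi$ apart.
\end{enumerate}
\end{lem}

\noindent Proof: By compactness there is a shortest noncontractible loop, and it is a closed geodesic. A double point would split it into two shorter loops, one of them noncontractible, so it is simple. Its preimage in $S^2$ is a simple closed curve of length $2\pi$. The deck transformation has no fixed point, so it interchanges the two discs bounded by this curve. This gives one-sidedness and i). Every arc of $\gamma$ of length $\pi$ is shortest in its homotopy class with fixed ends. Hence its second variation is nonnegative and it has no interior conjugate point, which gives ii) and iii). \hfill$\Box$

\begin{lem}[Sierpi\'nski]\label{sier}
If an interval $I$ is the union of countably many pairwise disjoint, relatively closed sets $C_i$, then one of them equals $I$.
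\end{lem}

\noindent Proof: Suppose not. The set $B=I-\bigcup \operatorname{int}C_i=\bigcup\partial C_i$ is closed in $I$, and it is nonempty because $I$ is connected. By Baire's theorem there are a relatively open interval $J$ and an index $i$ with $\emptyset\ne J\cap B\subset C_i$. For $j\ne i$ the set $C_j$ has no boundary point in $J$ and does not contain $J$, so it misses $J$. Thus $J\subset\operatorname{int}C_i$, which contradicts $J\cap B\neq\emptyset$. \hfill$\Box$

\begin{lem}[Shub, Sullivan]\label{iter}
Let $x$ be a fixed point of a smooth map $f$, and suppose that all eigenvalues of $A=Df(x)$ are real and positive. Then for each $k\ge1$ the maps $f$ and $f^k$ have the same fixed points in some neighbourhood of $x$.
\end{lem}

\noindent Proof: In a chart, the mean value theorem gives, as $z\to x$,
$$f^k(z)-z=\sum_{j=0}^{k-1}\big(f^j(f(z))-f^j(z)\big)=\Big(\sum_{j=0}^{k-1}A^j\Big)\big(f(z)-z\big)+o\big(|f(z)-z|\big).$$
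The matrix $\sum A^j$ has positive eigenvalues and so is invertible. Hence near $x$ we have $|f^k(z)-z|\ge c\,|f(z)-z|$ for some $c>0$. \hfill$\Box$

\section{Rigidity of $\RP$ as a P-manifold}

Fix a systole $\gamma$. Let $W$ be the surface of unit vectors which are based on $\gamma$ and not tangent to it. The geodesic of a vector $v\in W$ meets $\gamma$ only transversally. If it returns to $\gamma$, let $F(v)\in W$ be its velocity at the first return. By transversality, $F$ and the return time are smooth on an open subset of $W$, and $F$ preserves the area form $d\lambda|_W$.

Put $p=\gamma(0)$. For $0\le\theta\le\pi$ let $v_\theta$ be the unit vector at $p$ obtained by rotating $\dot\gamma(0)$ through the angle $\theta$ in a fixed sense, and let $c_\theta$ be its geodesic. Thus $c_0(t)=\gamma(t)$ and $c_\pi(t)=\gamma(-t)$. In the next two lemmas we assume only that \emph{every geodesic through $p$ is closed}.

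\begin{lem}\label{period}
The geodesics $c_\theta$ have a common period $T$, which is the least period for a dense set of $\theta$. The number $n\geq 1$ of times $t\in[0,T)$ at which $c_\theta$ meets $\gamma$ is the same for all $\theta\in(0,\pi)$.
\end{lem}

\noindent Proof: For $\theta\in(0,\pi)$ the vector $v_\theta$ is a periodic point of $F$. Let $E_m$ be the set of $\theta$ for which its least period is $m$. Let $C_m$ be the set of accumulation points of $E_m$ in $(0,\pi)$, which is relatively closed.

If $\theta\in C_m$, then $F^m$ fixes $v_\theta$, and taking difference quotients along $E_m$ shows that $DF^m$ fixes the tangent vector $\partial_\theta v_\theta$. Since $F^m$ preserves an area form, both eigenvalues of $DF^m(v_\theta)$ equal $1$.

We claim that the sets $C_m$ are pairwise disjoint. Let $\theta\in C_m\cap C_k$, and take $\theta'\in E_k$ close to $\theta$. The vector $v_{\theta'}$ is fixed by $(F^m)^k$, hence by $F^m$ according to Lemma \ref{iter}. So $k$ divides $m$, and by symmetry $k=m$.

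A point outside all the $C_m$ is an isolated point of some $E_m$, so there are only countably many such points. As singletons, together with the $C_m$, they partition $(0,\pi)$ into countably many closed sets. Lemma \ref{sier} gives $C_n=(0,\pi)$ for some $n$. Thus $E_n$ is dense and $F^n(v_\theta)=v_\theta$ for all $\theta\in(0,\pi)$.

The time $T(\theta)$ of the $n$-th return is therefore a period of $c_\theta$, and it is the least one for $\theta\in E_n$. It is the length of a smooth family of geodesics from $p$ to $p$, so it is constant by the first variation formula. By continuity it is also a period of $c_0$ and $c_\pi$. \hfill$\Box$

\begin{lem}\label{turn}
$T=n\pi$.
\end{lem}

\noindent Proof: For $0<\theta<\pi$, cut the closed curve $c_\theta|_{[0,T]}$ at its crossings with $\gamma$ and lift the pieces by $q$. We obtain $n$ regular curves $\alpha_1,\dots,\alpha_n$ in $D$, possibly with self-intersections, which depend smoothly on $\theta$. Each $\alpha_j$ runs from a boundary point $e^{is_j}$ to a boundary point $e^{is_j'}$ and is transverse to $\partial D$ at both ends.

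We measure angles in the Euclidean metric of $D$. Let $a_j,b_j\in(0,\pi)$ be the angles between $\dot\alpha_j$ and the counterclockwise tangent of $\partial D$ at the initial and at the final point. Let $\Delta_j\in\mathbb{R}$ be the total change of $\arg\dot\alpha_j$. Put
$$S(\theta)=\sum_{j=1}^n(\Delta_j+a_j+b_j).$$
Modulo $2\pi$, the argument of $\dot\alpha_j$ starts at $s_j+\frac\pi2+a_j$ and ends at $s_j'+\frac\pi2-b_j$. Hence
$$\Delta_j+a_j+b_j\equiv s_j'-s_j \pmod{2\pi}.$$
In $M$ each piece ends where the next one begins, so $s'_j\equiv s_{j+1}\pmod \pi$, with $s_{n+1}=s_1$. It follows that $S(\theta)\in\pi\mathbb{Z}$. Being continuous, $S$ is constant on $(0,\pi)$.

As $\theta\to0$, the curve $c_\theta$ converges to $\gamma$ in $C^2$ on $[0,T]$. Both lifts of $\gamma$ to $D$ have the form $t\mapsto\pm e^{it}$. Therefore $a_j,b_j\to0$ and $\frac{d}{dt}\arg\dot\alpha_j\to1$ uniformly. The parameter intervals of the $\alpha_j$ have total length $T$, so $S(\theta)\to T$.

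As $\theta\to\pi$, the limit is $\gamma(-t)$, with lifts $t\mapsto\pm e^{-it}$. Now $a_j,b_j\to\pi$ and $\frac{d}{dt}\arg\dot\alpha_j\to-1$, so $S(\theta)\to2\pi n-T$. Thus $T=2\pi n-T$. \hfill$\Box$

\begin{prop}\label{pencil}
Let $p$ be a point of a systole $\gamma$. If every geodesic through $p$ is closed, then every geodesic through $p$ is a systole.
\end{prop}

\noindent Proof: We keep the notation above. In the double cover $S^2$, let $u_\theta(t)$ be the signed distance of the lift of $c_\theta(t)$ from the lift of $\gamma$. As $\theta\to0$, the functions $u_\theta/\theta$ converge in $C^1[0,T]$ to the solution of
$$y''+K(\gamma(t))\,y=0,\qquad y(0)=0,\quad y'(0)=1.$$
By Lemmas \ref{period} and \ref{turn}, $u_\theta$ has $n+1$ zeros in $[0,n\pi]$. The zeros of $y$ are simple, so by Rolle's theorem no two zeros of $u_\theta$ merge in the limit. Hence $y$ has at least $n+1$ zeros in $[0,n\pi]$. By Lemma \ref{sys} iii) these must be exactly $0,\pi,\dots,n\pi$. In particular $y(\pi)=0$ and $\mu:=-y'(\pi)>0$.

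The parallel unit normal $N$ along $\gamma$ satisfies $N(\pi)=-N(0)$. So the Jacobi field $Y=yN$ satisfies $Y(0)=Y(\pi)=0$ and $Y'(\pi)=\mu Y'(0)$. In other words, the differential of $\Phi_\pi$ at its fixed point $v_0$ has a vertical eigenvector with eigenvalue $\mu$. It also fixes the geodesic vector field and has determinant $1$. Its eigenvalues are therefore $1,\mu,1/\mu$.

Every $v_\theta$ is fixed by $(\Phi_\pi)^n=\Phi_T$. By Lemma \ref{iter}, $v_\theta$ is fixed by $\Phi_\pi$ for all small $\theta$. For some of these $\theta$ the least period is $T=n\pi$, so $n=1$ and $T=\pi$. The loops $c_\theta|_{[0,\pi]}$ form a homotopy starting at $\gamma$, so they are all systoles. Up to orientation they are all the geodesics through $p$. \hfill$\Box$

\medskip
The main theorem now follows.

\begin{thm}[Pries]\label{main}
A smooth Riemannian metric on $\RP$ has constant curvature if and only if all of its geodesics are closed.
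\end{thm}

\noindent Proof: If the curvature is constant, it is positive by the Gauss--Bonnet theorem. The universal cover is then a round sphere, and all geodesics are closed.

Conversely, let $M$ be a P-manifold and let $p$ lie on a systole $\gamma$. Every point of $M$ is joined to $p$ by a geodesic, so by Proposition \ref{pencil} every point lies on a systole. Applying the proposition again at each point, we see that every geodesic is a systole.

Let $A$ be the area of $M$, so that $SM$ has volume $2\pi A$. By Lemma \ref{sys} i), every geodesic meets $\gamma$ within time $\pi$. Hence the map $W\times[0,\pi]\to SM$, $(w,t)\mapsto\Phi_t(w)$, covers all vectors except those tangent to $\gamma$. Describe $w$ by its foot point $\gamma(s)$ and its angle $\theta$ with $\dot\gamma(s)$. The Jacobian of the map is $|\sin\theta|$ at $t=0$, and hence for all $t$, because the flow preserves volume. Thus
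$$2\pi A\le\int_0^\pi\!\!\int_0^\pi\!\!\int_0^{2\pi}|\sin\theta|\,d\theta\,ds\,dt=4\pi^2,$$
that is, $A\le2\pi$. On the other hand, Lemma \ref{sys} ii) with $f=\sin$ gives
$$Q(v):=\int_0^\pi\big(\cos^2t-K(\gamma_v(t))\sin^2t\big)\,dt\ge0\qquad\text{for all } v\in SM.$$
By the invariance of the volume and the Gauss--Bonnet formula $\int_MK=2\pi$,
$$\int_{SM}Q=\frac\pi2\cdot2\pi A-\frac\pi2\cdot2\pi\int_MK=\pi^2(A-2\pi)\le0.$$
So the continuous function $Q$ vanishes identically. For every $v$, then, $f=\sin$ minimizes the form in Lemma \ref{sys} ii) along $\gamma_v$ and satisfies its Euler--Lagrange equation $f''+K(\gamma_v(t))f=0$. This means $K(\gamma_v(t))=1$ for $0<t<\pi$. Letting $t\to0$ we get $K\equiv1$. \hfill$\Box$

\section{Fewer closed geodesics}

Proposition \ref{pencil} concerns a single point, and this allows us to weaken the hypothesis of the theorem.

\begin{thm}\label{weak}
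Let $\gamma$ be a shortest noncontractible loop in $(\RP,g)$. If every geodesic which meets $\gamma$ is closed, then $g$ has constant curvature.
\end{thm}

\noindent Proof: By Proposition \ref{pencil}, every geodesic which meets $\gamma$ has period $\pi$. So the set $X$ of all $v\in SM$ whose geodesic meets $\gamma$ equals $\Phi_{[0,\pi]}(SM|_\gamma)$ and is compact. Let $C$ be the union of the two circles of unit vectors tangent to $\gamma$. The nonempty set $X-C$ is closed in $SM-C$, and it is open by transversality. Since $SM$ has dimension three, $SM-C$ is connected. Hence $X=SM$, and Theorem \ref{main} applies. \hfill$\Box$

\medskip
One point of $\gamma$ would not be enough. Take the ellipsoid $x^2+y^2+z^2/r^2=1$ with $0<r<1$, divided by $\pm Id$. Its curvature is not constant. The geodesics through the pole are the meridians, which are closed, of length $\ell$ say. They are also shortest noncontractible loops. Indeed, any noncontractible loop meets the equator, so after a rotation it lifts to a curve from $(1,0,0)$ to $(-1,0,0)$. The map $(x,y,z)\mapsto(x,ry,z)$ does not increase length. It takes the ellipsoid to a surface of revolution about the $x$-axis, whose poles are these two points and lie at distance $\ell$.

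On $S^2$ there is no such rigidity, even when all geodesics are closed, as the surfaces of Zoll show (see chapter 4 of [Bs]).

\end{document}
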